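\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{prob}{Problem}
\newcommand\RR{\mathbb R}
\newcommand\pa{\partial}
\newcommand\CI{\mathcal C^\infty}
\newcommand\CIc{\mathcal C^\infty_c}
\newcommand\dCI{\dot{\mathcal C}^\infty}
\newcommand\Diff{\operatorname{Diff}}
\newcommand\tr{\operatorname{tr}}
\newcommand\supp{\operatorname{supp}}
\newcommand\spec{\operatorname{spec}}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cT{\mathcal T}
\newcommand\ep{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{Scattering theory on manifolds with fibred boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact manifold with fibred boundary, carrying an exact fibred
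cusp metric. Nothing is assumed about the spectra of the fibres. We prove the
limiting absorption principle and the completeness of the scattering states for
the Hodge Laplacian, outside a closed set of thresholds of Hausdorff dimension
zero. The generalized eigenfunctions are parametrized by solutions of an
evolution equation on the boundary, and the scattering matrix is unitary. There
is no singular continuous spectrum if the fibre metrics are real analytic, nor
for almost every member of a one-parameter conformal family through any given
metric.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a compact $\CI$ manifold whose boundary is the total space of a
fibration $\phi:\pa X\to Y$, and let $x$ be a boundary defining function.
Following Mazzeo and Melrose \cite{MM}, an \emph{exact fibred cusp metric} is a
metric on the interior which, in a product neighbourhood of the boundary, has
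the form
\begin{equation}\label{metric}
g=\frac{dx^2}{x^4}+\frac{h'}{x^2}+g'.
\end{equation}
Here $h'$ is a smooth symmetric $2$-cotensor on $[0,\epsilon)\times Y$ inducing
a metric $h$ on $Y$, and $g'$ is a smooth symmetric $2$-cotensor on $X$ inducing
a metric on each fibre $F_y=\phi^{-1}(y)$. With $r=1/x$, the end is a bundle
over the cone $dr^2+r^2h$, with compact fibres whose geometry depends on the
direction $y$.

The calculus of \cite{MM} locates the essential spectrum of the Laplacian. The
last theorem of that paper confines the wavefront set of a generalized
eigenfunction of energy $E$ to the set $\nu^2+|\mu|^2+\lambda_j(y)=E$, where
$(\nu,\mu)$ is the momentum on the cone and the $\lambda_j(y)$ are the
eigenvalues of the fibre. This is an elliptic statement. It leaves open the
nature of the continuous spectrum and the description of the generalized
eigenfunctions. The difficulty is that the $\lambda_j$ act as potentials which
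do not decay. They are coupled to one another, they may cross in any way, and in
general they are not differentiable. Here we give the missing description for
every metric \eqref{metric}.

Let $\cE=\Lambda^k({}^\Phi T^*X)\otimes\mathbb C$. It costs nothing to add a
smooth self-adjoint endomorphism $q$ of $\cE$ to the Hodge Laplacian, so we set
$H=\Delta+q$ and $R(z)=(H-z)^{-1}$. The normal operator of $H$ is
$\nu^2+|\mu|^2+V(y)$, where $V(y)$ is the Hodge Laplacian of $F_y$, acting on
$\cE|_{F_y}$, plus $q$. Let $\lambda_{\min}$ be the least eigenvalue of any
$V(y)$. The derivative $V_\xi$ of $V$ in a direction $\xi\in T_yY$ has a
well-defined compression to each eigenspace of $V(y)$. Call $(y,\tau)$
\emph{critical} if $\tau\in\spec V(y)$ and there is no $\xi$ for which $V_\xi$
is definite on the $\tau$-eigenspace. Let $\cC\subset Y\times\RR$ be the set of
critical pairs. Its projection $\cT\subset\RR$ is the set of \emph{thresholds}.

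We use the spaces of Agmon and H\"ormander \cite{AH}, with norms
\[
\|f\|_{\cB}=\sum_{j\in\mathbb Z}2^{j/2}\|f\|_{L^2(2^j\le r<2^{j+1})},\qquad
\|u\|_{\cB^*}=\sup_{R\ge1}R^{-1/2}\|u\|_{L^2(r\le R)}.
\]
The closure of $L^2$ in $\cB^*$ is denoted $\cB^*_0$. An energy is
\emph{regular} if it is neither a threshold nor an eigenvalue of $H$.

\begin{theorem}\label{T1}
Let $g$ be any exact fibred cusp metric.
\begin{enumerate}
\item[(a)] $\cT$ is closed and has Hausdorff dimension zero. It is locally
finite if $V(y)$ is real analytic in $y$ in suitable local trivializations.
\item[(b)] The essential and absolutely continuous spectra of $H$ both equal
$[\lambda_{\min},\infty)$. Eigenvalues outside $\cT$ have finite multiplicity
and accumulate only in $\cT$. At regular energies the weak$^*$ limits
$R(E\pm i0):\cB\to\cB^*$ exist, locally uniformly. The singular continuous
spectrum is contained in $\cT$, and so is empty in the analytic case.
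\item[(c)] Let $q=0$. There is a function $\varrho\in x^2\CI(X)$ such that the
metrics $e^{2t\varrho}g$ are of the form \eqref{metric} and, for almost every
$t\in[0,1]$, have no singular continuous spectrum.
\end{enumerate}
\end{theorem}

In general there is no elementary formula for an outgoing wave, so we describe
it by an equation on the boundary. In \S\ref{S1} sections over the end are
identified with functions of $r$ with values in $\cH=L^2(\pa X;\cE)$, in such a
way that
\[
H=D_r^2+P(r)+O(x^2).
\]
On functions, and with $q=0$, $P(r)$ is the Laplacian of the level set of $r$.
Given a regular energy $E$, take $\delta>0$ small, and in particular such that
$[E-5\delta,E]$ contains no threshold. Choose smooth functions $b>0$ and
$0\le p\le1$ on $\RR$, with $b$ constant for large $s$, such that
\[
b(s)=\sqrt{E-s}\ \ (s\le E-\delta),\qquad p(s)=1\ \ (s\le E-4\delta),\qquad
p(s)=0\ \ (s\ge E-3\delta).
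\]
Set $\beta=b(P(r))$ and $\Pi=p(P(r))$. The \emph{boundary evolution} is the pair
of unitary families on $\cH$ defined by
\begin{equation}\label{evol}
D_rU_\pm=\pm\beta U_\pm,\qquad U_\pm(r_0)=\operatorname{Id}.
\end{equation}
The spaces of \emph{open channels} are
\[
\cK_\pm(E)=\{a\in\cH;\ (1-\Pi)U_\pm(r)a\to0\text{ as }r\to\infty\}.
\]

\begin{theorem}\label{T2}
Let $E$ be regular and $\delta$ sufficiently small.
\begin{enumerate}
\item[(a)] For each solution $u\in\cB^*$ of $(H-E)u=0$ there are unique
$a_\pm\in\cK_\pm(E)$ with
\[
u-\beta^{-1/2}(U_+a_++U_-a_-)\in\cB^*_0 .
\]
Each of the maps $u\mapsto a_\pm$ is a bijection onto $\cK_\pm(E)$, and the
scattering matrix $S(E):a_-\mapsto a_+$ is unitary.
\item[(b)] There are bounded maps $T_\pm(E):\cB\to\cK_\pm(E)$ such that
\[
R(E\pm i0)f-\beta^{-1/2}U_\pm T_\pm(E)f\in\cB^*_0 .
\]
\item[(c)] The maps $f\mapsto\pi^{-1/2}T_\pm(\cdot)f$ extend to unitary
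operators from the absolutely continuous subspace of $H$ onto
$\int^\oplus\cK_\pm(E)\,dE$, which transform $H$ into multiplication by $E$.
\end{enumerate}
\end{theorem}

Thus, whenever Theorem~\ref{T1} excludes singular continuous spectrum, the
bound states and the scattering states together span $L^2$. The next result
says where the scattering states go.

\begin{theorem}\label{T3}
Let $E$ and $\delta$ be as in Theorem~\ref{T2}.
\begin{enumerate}
\item[(a)] The strong limits $P_\pm=\lim U_\pm^*P\Pi U_\pm$ exist. On
$\cK_\pm(E)$ they are self-adjoint, with spectrum in $\cT\cap(-\infty,E)$.
\item[(b)] Let $a$ be in the spectral subspace of $P_\pm$ for a compact set
$I\subset\cT$. Then $\omega U_\pm a\to0$ for every $\omega\in\CI(Y)$ which
vanishes near $\cC_I=\{y;\ (y,\tau)\in\cC\text{ for some }\tau\in I\}$. If there
are finitely many critical pairs with $\tau<E$, then $\cK_\pm(E)$ is an
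orthogonal sum indexed by these pairs. On the summand for $(y,\tau)$,
$P_\pm=\tau$ and $U_\pm a$ concentrates at $F_y$.
\item[(c)] Suppose $\tau<E$ is an eigenvalue of every $V(y)$, with constant
multiplicity. Let $\cE_\tau\to Y$ be its eigenbundle and
$\kappa=\sqrt{E-\tau}$. There is a smooth self-adjoint endomorphism $W$ of
$\cE_\tau$ such that
\[
\Omega_\pm c=\lim_{r\to\infty}U_\pm(r)^{-1}e^{\pm i\kappa r}
r^{\mp iW/2\kappa}c
\]
defines a unitary map from $L^2(Y;\cE_\tau)$ onto $\ker(P_\pm-\tau)$.
\end{enumerate}
\end{theorem}

For isospectral fibres (c) accounts for all channels, and Theorem~\ref{T2} takes
its classical form, with Coulomb phases. At the other extreme $\cT$ can be
uncountable: take circle fibres whose length has a Cantor set of critical
values. Exactness of the metric is essential. On $\RR^2\times\mathbb S^1$ the
metric $|dz|^2+(d\theta+\langle z\rangle^{-1}(z_1dz_2-z_2dz_1))^2$ is a smooth
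metric on ${}^\Phi TX$, and its first Fourier mode is a magnetic operator of the
kind shown by Miller and Simon \cite{MS} to have an interval of dense point
spectrum.

When the fibres are points, Theorems~\ref{T1} and \ref{T2} for $\Delta$ on
functions are due to Melrose \cite{Me}. Stationary scattering theories for more
general ends \cite{IS,IL} assume that the cross-section expands in all
directions, or that the end is close to a warped product. For fibred
boundaries, previous work has mainly concerned zero and low energy
\cite{HHM,GTV,KR}. The closest results are those on scalar Schr\"odinger
operators with potentials of order zero, which model a single simple eigenvalue
$\lambda_j$. There the limiting absorption principle goes back to Herbst
\cite{He} and Agmon, Cruz-Sampedro and Herbst \cite{ACH}. Completeness is known
at high energy \cite{ACH} and, in more explicit form than ours, under Morse
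hypotheses, by work of Herbst and Skibsted \cite{HS} and Hassell, Melrose and
Vasy \cite{HMV}. As far as we know, Theorem~\ref{T2} is new even in that setting
when the critical points are degenerate.

The methods have several sources. Tilting the generator of dilations by a vector
field on $Y$ comes from \cite{He,ACH}. Asking for positivity only on an
eigenspace is Ivrii's microhyperbolicity \cite{Iv}; see also \cite{GN}. The
commutant in \S\ref{S4} is of the type used by G\'erard, Isozaki and Skibsted
\cite{GIS}. The use of $r$ as a time variable is classical (see \cite{IS}), and
asymptotic observables are constructed as in \cite{DG}. Theorem~\ref{T1}(c) is a
form of spectral averaging \cite{SW,BS}. What makes crossings tractable is that
$V(y)$ is never diagonalized. The thresholds are critical values of a smooth
function on a larger space, and the operator $P(r)$ is, to leading order,
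decreasing in $r$.

Two questions are not settled here.

\begin{prob}
Can the exceptional metrics in Theorem~\ref{T1}(c) have singular continuous
spectrum? Which critical points at a crossing carry nonzero channels?
\end{prob}

\section{The Laplacian near infinity}\label{S1}

Write $\Diff^m$ for the $\Phi$-differential operators of order $m$ on $\cE$,
$\Diff$ for their union and $H^m_\Phi$ for the associated Sobolev spaces. From
\cite{MM} we use that an elliptic element of $\Diff$ is Fredholm exactly when
its normal operator is invertible, and that it then has a parametrix on all the
spaces $x^aH^m_\Phi$. In particular
$\spec_{\rm ess}H=[\lambda_{\min},\infty)$, and $R(z)$ maps $x^aH_\Phi^m$ to
$x^aH_\Phi^{m+2}$ for $z\notin\spec H$. Adding a constant to $q$, we assume
$V\ge0$ and $H\ge0$.

Give $\pa X$ the product of the densities of $h$ and of the fibres. Fix a
horizontal distribution for $\phi$ and a metric connection on $\cE|_{\pa X}$.
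Parallel transport along the horizontal lift of a vector field $\xi$ on $Y$
defines a unitary group on $\cH$. Its generator $L_\xi$ is $-i\nabla_\xi$ plus a
function. The operator
\[
V_\xi=i[L_\xi,V]
\]
is vertical, of second order, and $\CI(Y)$-linear in $\xi$. Choose finitely many
vector fields $\eta_j$ on $Y$ with $\sum\eta_j\otimes\eta_j=h^{-1}$, and put
\[
\nu=D_r,\qquad\zeta_j=xL_{\eta_j},\qquad Z=\sum\zeta_j^2 .
\]

\begin{lemma}\label{L1}
There is a unitary identification of the sections over $\{r>r_0\}$ with
$L^2((r_0,\infty);\cH)$, preserving $\Diff$, under which
\begin{equation}\label{normal}
H=\nu^2+P(r)+Q,\qquad P=Z+V+xJ,\qquad Q\in x^2\Diff^2,
\end{equation}
where $J\in\Diff^2$ is symmetric and contains no $r$-derivatives.
\end{lemma}

\begin{proof}
The leading cross term in $h'/x^2$ is $2\alpha\,dx/x^2$, with $\alpha$ a
$1$-form on $Y$. Change the product decomposition by following the horizontal
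lift of $-\alpha^\sharp$ for time $x$. This cancels that term. Apart from
$dx^2/x^4$, every remaining term containing $dx$ is $x^2$ times a smooth section
of $S^2({}^\Phi T^*X)$. Such terms contribute only to $Q$, so we may assume
$g=dr^2+g_r$.

Take a smooth orthonormal frame $\pa_r,e_i,e_a$ of ${}^\Phi TX$ in which, to
leading order, the $e_i$ are $x$ times horizontal lifts and the $e_a$ are
vertical. Modulo $x^2$ we have $[\pa_r,e_i]=-xe_i$ and $[\pa_r,e_a]=0$. All
brackets are $O(x)$, except those of two $e_a$. By Koszul's formula
$\nabla_{\pa_r}=\pa_r+O(x^2)$. Modulo $x$, the other connection coefficients and
the curvature are those of the product of $F_y$ with Euclidean space. Now write
$\Delta$ by the Weitzenb\"ock formula and conjugate by the square root of the
ratio of the densities. Then $\nabla_{\pa_r}^*\nabla_{\pa_r}$ becomes $\nu^2$
modulo $x^2\Diff^1$, and the remaining terms form $P$.
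\end{proof}

Commutation with $L_\xi$ preserves $x^l\Diff$, and commutation with $\nu$ or
$\zeta_j$ maps it into $x^{l+1}\Diff$. With a prime denoting $\pa_r$, it follows
from \eqref{normal} that
\begin{equation}\label{comm}
\begin{aligned}
P'&=-2xZ&&\bmod x^2\Diff,\\
i[P,L_\xi]&=-V_\xi+\textstyle\sum\zeta_jc_{jl}\zeta_l&&\bmod x\Diff,
\end{aligned}
\end{equation}
with $c_{jl}\in\CI(Y)$.

The level sets of $r$ have uniformly bounded geometry, so their Sobolev norms
are uniformly equivalent to those defined by powers of $P$. Let $\chi$ be smooth
with $\chi'\in\CIc(\RR)$, and let $\omega\in\CI(Y)$. Since $[P,Z]\in x\Diff$ and
$[P,[P,\omega]]\in x^2\Diff$, the Helffer--Sj\"ostrand formula gives
\begin{equation}\label{calc}
\begin{gathered}
\pa_r\chi(P)=-2xZ\chi'(P)+O(x^2),\qquad\pa_r^2\chi(P)=O(x^2),\\
[\chi(P),\zeta_j]=O(x),\qquad
i[\chi(P),\omega]=2x\chi'(P)\textstyle\sum(\eta_j\omega)\zeta_j+O(x^2).
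\end{gathered}
\end{equation}
These estimates hold between any two Sobolev spaces of the level set.

\section{Thresholds}\label{S2}

A linear space of Hermitian matrices which contains no positive definite matrix
is annihilated by a nonzero semidefinite one, and conversely. So $(y,\tau)$ is
critical if and only if there is an operator $\rho\ge0$ of trace one on
$\ker(V(y)-\tau)$ with
\begin{equation}\label{mixed}
\tr(\rho V_\xi)=0\quad\text{for all }\xi\in T_yY.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}(a)]
Fix $y_0\in Y$ and $\Lambda\notin\spec V(y_0)$. Near $y_0$ the spectral
subspaces of $V(y)$ below $\Lambda$ form a smooth bundle. In an orthonormal
frame, $V(y)$ restricts to a smooth Hermitian matrix $M(y)$. The compressions of
$V_\xi$ and of $\xi M$ to an eigenspace agree. To see this, differentiate
$\ip{(V-\tau)w}{w}$, for a section $w$ of the bundle, at a point where
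$(V-\tau)w=0$.

On the unit sphere of square matrices $A$ of the same size, consider
\[
\Theta(y,A)=\tr(A^*M(y)A).
\]
A point $(y,A)$ is critical for $\Theta$, with value $\tau$, exactly when
$M(y)A=\tau A$ and $\tr(AA^*\,dM)=0$. This is \eqref{mixed} with $\rho=AA^*$.
Hence $\cC$ is closed, and below any level $\cT$ is covered by the critical
values, on compact sets, of finitely many smooth functions. The critical values
of a $\CI$ function form a set of Hausdorff dimension zero \cite[3.4.3]{Fe}. In
the analytic case $M$ can be chosen analytic, and an analytic function has
finitely many critical values on a compact set \cite{SS}.
\end{proof}

\begin{lemma}\label{L2}
Suppose that $\omega\in\CI(Y)$ is real and that $\supp\omega\times\{s\}$ does
not meet $\cC$. Then there are a vector field $\xi$ on $Y$ and a constant $C$
such that, modulo $x\Diff$,
\begin{align}
i[P,L_\xi]&\ge\omega^2-C(P-s)^2-CZ,\label{posP}\\
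i[P,L_\xi]&\ge\omega^2-C(H-s)^2-C(Z+\nu^2).\label{posH}
\end{align}
\end{lemma}

\begin{proof}
For $y\in\supp\omega$ choose $\xi\in T_yY$ with $-V_\xi\ge3$ on
$\ker(V(y)-s)$. On the orthogonal complement of this space, $V(y)-s$ controls
the $H^2(F_y)$ norm. Hence $-V_\xi\ge2-C(V(y)-s)^2$ on $L^2(F_y)$. With $1$ in
place of $2$, and a larger $C$, this persists for nearby $y$. The inequality is
convex in $\xi$. A partition of unity and multiplication by $\omega^2$ therefore
give a global $\xi$ with $-V_\xi\ge\omega^2-C(V-s)^2$. Next, modulo $x\Diff$,
\[
(P-s)^2=(V-s)^2+Z^2+2\textstyle\sum\zeta_j(V-s)\zeta_j\ge(V-s)^2-2|s|Z .
\]
The same holds with $H$ and $Z+\nu^2$ in place of $P$ and $Z$. Now use
\eqref{comm}.
\end{proof}

\section{Limiting absorption}\label{S3}

We use Mourre's theorem \cite{Mo} in the following form
\cite[\S\S7.2--7.4]{ABG}. Let $H\ge0$ be of class $C^2(A)$. Suppose that, for
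some $\chi\in\CIc(\RR)$ equal to $1$ near $E$ and some $c>0$,
\[
\chi(H)i[H,A]\chi(H)\ge c\chi(H)^2+\text{a compact operator}.
\]
Then $H$ has finitely many eigenvalues near $E$, counted with multiplicity. If
$E$ is not one of them, then for $z$ near $E$ the resolvent is uniformly bounded
from the interpolation space $(D(A),L^2)_{1/2,1}$ to its dual, and has
weak$^*$ continuous boundary values.

\begin{proof}[Proof of Theorem~\ref{T1}(b)]
Let $E\notin\cT$, and take $\xi$ from Lemma~\ref{L2} with $\omega=1$ and $s=E$.
Let $A$ be the operator
\[
\tfrac12(r\nu+\nu r)+\ep L_\xi ,
\]
cut off symmetrically to $r>r_0$. It generates a flow which preserves
$H^2_\Phi$, and commutation with $A$ preserves $\Diff^2$. So $H$ is of class
$C^2(A)$. By \eqref{comm} and \eqref{posH}, modulo $x\Diff$,
\[
i[H,A]=2\nu^2+2Z+\ep\,i[P,L_\xi]\ge(2-C\ep)(\nu^2+Z)+\ep\big(1-C(H-E)^2\big).
\]
Elements of $x\Diff\cdot\chi(H)$ are compact. So Mourre's theorem applies when
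$\ep$ and $\supp\chi$ are small.

The operator $R(-1)$ maps $xL^2$ into $D(A)$. It therefore maps
$\cB=(xL^2,L^2)_{1/2,1}$ into $(D(A),L^2)_{1/2,1}$. The identity
\[
R(z)=R(-1)+(z+1)R(-1)^2+(z+1)^2R(-1)R(z)R(-1)
\]
gives the limits in $\cB^*$. So the spectrum is absolutely continuous near every
regular energy. The regular energies are dense, and their complement is the
union of $\cT$ with a countable set. The remaining assertions follow.
\end{proof}

\section{Radiation estimates}\label{S4}

We now show that $R(E+i0)f$ has no incoming part, and is small where the radial
momentum is small. Put $p_\pm=p\,b^{\pm1/2}$ and, for a section $u$ over the
end,
\[
w_\pm=\tfrac12\big(p_+(P)u\pm p_-(P)\nu u\big).
\]
Fix a large integer $N$ and set $|f|_m=\sum_{j\le N}\|x^{-2m}H^jf\|_{\cB}$.

\begin{prop}\label{P1}
Let $E$ be regular. There is an $m_0\in(0,\frac14)$ such that the following
holds for all small $\delta$. Let $f\in\dCI(X)$ and $u=R(E\pm i0)f$. Let $\chi$
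vanish on $(-\infty,E-5\delta]$, with $\chi'\in\CIc(\RR)$. Then, over the end,
\begin{align}
\|x^{\frac12-m}\chi(P)u\|_{H^1_\Phi}&\le C|f|_m&&(0\le m\le m_0),\label{rad1}\\
\|x^{\frac12-m}w_\mp\|&\le C_m|f|_m&&(0<m\le m_0).\label{rad2}
\end{align}
\end{prop}

\begin{proof}
We treat the upper sign. For the lower sign, replace $B$ by $-B$ in the
arguments of the functions $\sigma$ and $\psi$ below. It is enough to prove the
estimates for $u=R(E+i\gamma)f\in\dCI(X)$, uniformly in $0<\gamma\le1$. Write
$M=|f|_m$. By \S\ref{S3} and elliptic regularity, the derivatives of $u$ up to
order $2N$ are bounded in $\cB^*$ by $CM$. Also
$\gamma\|u\|_{H_\Phi^{2N}}\le CM$. Hence
\begin{equation}\label{apriori}
\|x^{1-m}u\|_{H_\Phi^{2N}}+\|(H-E)u\|_{H_\Phi^{2N-2}}\le CM .
\end{equation}
Cutting off, we regard $u$ as a section on $\RR\times\pa X$ supported in
$r>r_0$. This changes $f$ by a compactly supported term of size $CM$. Extend $x$
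and the operators in \eqref{normal} to this cylinder so that they are
independent of $r$ for $r\ll0$. In this proof $O(x^l)$ denotes an operator
gaining a factor $x^l$ on all weighted Sobolev spaces, with the loss of a fixed
number of derivatives.

\emph{The operator $B$.} Take $\xi$ as in \S\ref{S3}. Let $G=xL_\xi$, cut off to
vanish for $r\ll0$, and let $B=\nu+\ep G$. The group $e^{itB}$ translates $r$ by
$t$ and follows the horizontal lift of $\xi$ for a time $O(\log(2+|t|))$. It
therefore grows at most polynomially on each $x^aH^j_\Phi$. Commutation with $B$
maps $x^l\Diff$ into $x^{l+1}\Diff$. By Fourier inversion, if $\chi_1'\in\CIc$
and $T\in x^l\Diff$,
\[
\chi_1(B)=O(1),\qquad[\chi_1(B),T]=\chi_1'(B)[B,T]+O(x^{l+2}).
\]
In the same way \eqref{calc} shows that $\chi_1(B)$ commutes with functions of
$P$ up to $O(x)$.

By \eqref{comm},
$x^{-1}i[H,B]=2Z+\ep(i[P,L_\xi]-2\nu G)$ modulo $x\Diff$. Use \eqref{posH} and
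$\nu^2\le2B^2+C\ep^2Z$. For small $\ep$ this gives
\begin{equation}\label{posB}
x^{-1/2}i[H,B]x^{-1/2}\ge\ep\big(1-C_0B^2-C_0(H-E)^2\big)\quad\bmod x\Diff,
\end{equation}
with $C_0$ independent of $\ep$. By ellipticity there is a $C_1$ such that
\[
\|Gv\|\le C_1(\|v\|+\|(H-E)v\|)
\]
for all $v$, and $\|Gv\|\le C_1\|v\|$ if $v$ is spectrally supported in
$P\le E$. Fix $\delta_0$ with $C_0\delta_0^2\le\frac14$, and then $\ep$ with
$C_1\ep\le\delta_0/8$.

\emph{A positive commutator.} Choose smooth functions $\sigma,\psi\ge0$ with
$(\sigma^2)'=-\psi^2$, such that $\psi>0$ exactly on $(-\delta_0,\delta_0)$ and
$\sigma(t)=\exp(-1/(\delta_0-t))$ just to the left of $\delta_0$. Then
$\sigma^2\le C\psi^2$ on $[-\delta_0/2,\infty)$. So there is an $m_0>0$ such
that
\begin{equation}\label{scalar}
4m(t+\tfrac12\delta_0)\sigma(t)^2\le\tfrac14\ep\psi(t)^2\qquad
(t\in\RR,\ 0\le m\le m_0).
\end{equation}
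Let
\[
T=x^{-m}\sigma(B)^2x^{-m},\qquad v_0=\sigma(B)x^{\frac12-m}u,\qquad
v_1=\psi(B)x^{\frac12-m}u.
\]
By \eqref{apriori}, $\|(H-E)v_j\|\le CM$, and
\[
\ip{i[H,T]u}{u}=-\ip{x^{-1/2}i[H,B]x^{-1/2}v_1}{v_1}+4m\ip{\nu v_0}{v_0}+O(M^2).
\]
By \eqref{posB} the first term is at most $-\frac12\ep\|v_1\|^2+CM^2$. Also
\[
\ip{\nu v_0}{v_0}\le\ip{(B+\tfrac14\delta_0)v_0}{v_0}+CM^2.
\]
With \eqref{scalar} this gives
\[
\ip{i[H,T]u}{u}\le-\tfrac14\ep\|v_1\|^2-m\delta_0\|v_0\|^2+CM^2 .
\]
On the other hand the left side equals
$2\gamma\ip{Tu}{u}+2\operatorname{Im}\ip{f}{Tu}\ge-CM^2$. Therefore
\begin{equation}\label{vbound}
\|v_1\|^2+m\|v_0\|^2\le CM^2 .
\end{equation}

\emph{Proof of \eqref{rad1}.} Assume $5\delta\le(\delta_0/8)^2$, and let
$v=x^{1/2-m}\chi(P)u$. Since $[H,\chi(P)]=O(x)$, we have $\|(H-E)v\|\le CM$.
Hence
\[
\|\nu v\|^2=\ip{(H-E)v}{v}+\ip{(E-P)v}{v}-\ip{Qv}{v}
\le5\delta\|v\|^2+CM\|v\|+CM^2 .
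\]
It follows that $\|Bv\|^2\le\frac18\delta_0^2\|v\|^2+CM^2$. By \eqref{vbound},
$\|\psi(B)v\|\le CM$. Since $\frac14\delta_0^2\le t^2+C\psi(t)^2$ for all $t$,
we obtain $\|v\|\le CM$. Ellipticity gives the bound in $H^1_\Phi$.

\emph{Proof of \eqref{rad2}.} We have $b\,p_-=p_+$ and $(E-s)p_-=b\,p_+$. So
\[
(\nu+\beta)w_-=-\tfrac12p_-(P)(H-E)u+O(x)u .
\]
Thus $v=x^{1/2-m}w_-$ satisfies $\|(\nu+\beta)v\|\le CM$. Commuting $\sigma(B)$
through, \eqref{vbound} and ellipticity give
$\|\sigma(B)v\|_{H^1_\Phi}\le C_mM$. For all $t$ we have
$t\ge\frac12\delta_0-C(1+t^2)\sigma(t)^2$. Since $\beta\ge0$,
\[
CM\|v\|\ge\ip{(\nu+\beta)v}{v}\ge\ip{Bv}{v}-\ep\|Gv\|\,\|v\|
\ge\tfrac38\delta_0\|v\|^2-C_mM^2 .
\]
This proves \eqref{rad2}.
\end{proof}

The vector field chosen for $E$ serves for nearby energies too. We can therefore
partition the regular energies into countably many intervals, and on each take
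$\delta$ constant and $b$, $p$ fixed functions of $s-E$.

\section{Boundary evolution}\label{S5}

We treat $U=U_+$; the other sign is the same. For $w(r)=U(r)a$ and a family
$T(r)$ of operators on $\cH$,
\[
\pa_r\ip{Tw}{w}=\ip{(\mathbf DT)w}{w},\qquad\mathbf DT=T'+i[T,\beta].
\]

\begin{lemma}\label{L3}
Let $\chi\in\CIc(\RR)$ and $\omega\in\CI(Y)$ be real. Then
\begin{equation}\label{kato1}
\int_{r_0}^\infty x\|\zeta_j\chi(P)Ua\|^2dr\le C\|a\|^2 .
\end{equation}
If $\supp\chi\subset(-\infty,E-\delta)$ and $\supp\omega\times\supp\chi$ does
not meet $\cC$, then
\begin{equation}\label{kato2}
\int_{r_0}^\infty x\|\chi(P)\omega Ua\|^2dr\le C\|a\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\chi_0'=\chi^2$. By \eqref{calc},
$\mathbf D\chi_0(P)=-2x\chi(P)Z\chi(P)+O(x^2)$. As $\chi_0(P)$ is bounded,
integration gives \eqref{kato1}.

For \eqref{kato2} we may assume that $\chi$ is supported in $(s-\eta,s+\eta)$,
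with $\eta$ small and $\supp\omega\times\{s\}$ disjoint from $\cC$. Take $\xi$
from Lemma~\ref{L2}, applied to a function $\omega_1$ equal to $1$ near
$\supp\omega$. Put
\[
G=xL_\xi,\qquad T=\omega\chi(P)G\chi(P)\omega,\qquad v=\chi(P)\omega w .
\]
The family $T$ is bounded. Call a term \emph{harmless} if it is bounded by
\[
Cx\textstyle\sum\|\zeta_j\chi_1(P)w\|^2+Cx^2\|a\|^2,
\]
where $\chi_1\in\CIc$ equals $1$ near $\supp\chi$. By \eqref{kato1}, harmless
terms have integral at most $C\|a\|^2$.

Consider $\ip{(\mathbf DT)w}{w}$. If the derivative falls on $\chi(P)$, or the
commutator on $\omega$, then by \eqref{calc} the resulting term contains $x$ and
two factors $\zeta_j$, up to $O(x^2)$. These factors can be commuted to the two
ends, so the term is harmless. The term containing $G'=-xG$ is at most
$\eta x\|v\|^2$ plus a harmless term.

There remains $\ip{i[G,\beta]v}{v}$. On $\supp\chi$ write
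$b(t)=b(s)+b'(s)(t-s)+b_\eta(t)$, where $b_\eta$ is the Taylor remainder cut off
at scale $\eta$. Then $\int|t\,\widehat b_\eta(t)|\,dt=O(\eta)$. The commutator
$[P,G]$ is $O(x)$ on a bounded spectral subspace of $P$. So by Duhamel's formula
for $[e^{itP},G]$, the function $b_\eta$ contributes $O(\eta)x\|v\|^2$. Since
$b'(s)<0$, the linear term contributes $|b'(s)|\ip{i[P,G]v}{v}$. By
\eqref{posP}, and because $\omega_1v=v+O(x)$,
\[
\ip{i[P,G]v}{v}\ge(1-C\eta^2)x\|v\|^2-\text{a harmless term}.
\]
For small $\eta$, then, $\ip{(\mathbf DT)w}{w}\ge cx\|v\|^2$ up to harmless
terms. Integration gives \eqref{kato2}.
\end{proof}

We use the following form of Kato's smoothness criterion. Suppose that, up to
$O(x^2)$, $\mathbf DT$ is a finite sum of terms $xK_1^*K_0K_2$, where $K_0$ is
bounded and $\int x\|K_iUa\|^2dr\le C\|a\|^2$ for $i=1,2$. Then $U^*TU$
converges strongly, by the Cauchy--Schwarz inequality.

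\begin{proof}[Proof of Theorem~\ref{T3}(a),(b)]
By \eqref{calc} and \eqref{kato1}, the strong limit
\[
\Gamma(\chi)=\lim U^*\chi(P)U
\]
exists for every $\chi\in\CIc(\RR)$, and $\Gamma$ is a $*$-homomorphism. By
\eqref{kato2} with $\omega=1$, $\Gamma(\chi)=0$ if
$\supp\chi\subset(-\infty,E-\delta)\setminus\cT$. Since $P$ is bounded below we
may apply this to $p-p^2$. So $\Gamma(p)$ is a projection, and its range is
$\cK_+(E)$. On this range $\Gamma(\chi)=\chi(P_+)$. This proves (a).

Let $a$ and $\omega$ be as in (b). Since $\cC$ is closed, there is a $\chi$,
equal to $1$ on $I$, which satisfies the hypotheses of \eqref{kato2}. Then
$(1-\chi(P))Ua\to0$. The function $\|\chi(P)\omega Ua\|^2$ is integrable with
respect to $d\log r$, and has bounded derivative in $\log r$, so it tends to
zero. Hence $\omega Ua\to0$. The same argument, applied to \eqref{kato1}, shows
that
\begin{equation}\label{slow}
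\zeta_j\Pi Ua\to0\qquad\text{for all }a\in\cH .
\end{equation}

Suppose instead that $\omega$ is locally constant near $\cC_I$. By \eqref{calc}
and Lemma~\ref{L3}, applied to the functions $\eta_j\omega$, Kato's criterion
holds for $\chi(P)\omega\chi(P)$. So $U^*\omega U$ converges strongly on the
spectral subspace for $I$, and the limit commutes with $P_+$. Now let
$I=\{\tau\}$, with $\cC_I$ finite. Take a partition of unity whose members each
equal $1$ near one point of $\cC_I$. The limits are complementary orthogonal
projections, since $\omega-\omega^2$ vanishes near $\cC_I$. They give the
decomposition in (b).
\end{proof}

\section{Completeness}\label{S6}

Say that $u$ \emph{has amplitudes} $(a_+,a_-)$ if $u$ and its first derivatives
lie in $\cB^*$ and, modulo $\cB^*_0$,
\[
u\equiv\beta^{-1/2}(U_+a_++U_-a_-),\qquad
\nu u\equiv\beta^{1/2}(U_+a_+-U_-a_-).
\]
The first relation already determines $a_\pm$. Indeed
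\[
\pa_r\ip{\beta^{-1}U_+a_+}{U_-a_-}=2i\ip{U_+a_+}{U_-a_-}+O(x),
\]
so the mean square of $U_+a_++U_-a_-$ is $\|a_+\|^2+\|a_-\|^2$.

Let $\theta_R=\theta(r/R)$, where $\theta\in\CIc(\RR)$ equals $1$ near $0$. Then
\begin{equation}\label{cut}
\ip{i[H,\theta_R]u}{\tilde u}=\int\theta_R'\big(\ip{\nu u}{\tilde u}
+\ip{u}{\nu\tilde u}\big)\,dr+o(1).
\end{equation}
If $u$ and $\tilde u$ have amplitudes, the mixed terms in the integrand cancel.
This gives the boundary pairing
\begin{multline}\label{green}
\lim_{R\to\infty}\big(\ip{\theta_Ru}{(H-E)\tilde u}
-\ip{(H-E)u}{\theta_R\tilde u}\big)\\
=2i\big(\ip{a_+}{\tilde a_+}-\ip{a_-}{\tilde a_-}\big).
\end{multline}

\begin{prop}\label{P2}
For $f\in\dCI(X)$, $R(E+i0)f$ has amplitudes $(T_+f,0)$ and $R(E-i0)f$ has
amplitudes $(0,T_-f)$, where $T_\pm f\in\cK_\pm$ and
\begin{equation}\label{norm}
\|T_\pm f\|^2=\operatorname{Im}\ip{R(E+i0)f}{f}.
\end{equation}
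The range of $T_\pm$ is dense in $\cK_\pm$.
\end{prop}

\begin{proof}
Let $u=R(E+i0)f$. By \eqref{normal} and \eqref{calc},
\begin{multline*}
(\nu-\beta)w_+=\tfrac12p_-(P)f+O(x^2)u\\
+ixZ\Big((b'/b)(P)w_-+p'(P)\big(\beta^{1/2}u+\beta^{-1/2}\nu u\big)\Big).
\end{multline*}
By Proposition~\ref{P1} the second line lies in $x^{1/2+m_0}L^2$. So the whole
right side is in $L^1(dr;\cH)$, and
\[
T_+f=\lim U_+^{-1}w_+
\]
exists. By the same proposition $w_-$, $(1-\Pi)u$ and $(1-\Pi)\nu u$ lie in
$x^{m_0-1/2}L^2\subset\cB^*_0$. Since $w_++w_-=\beta^{1/2}\Pi u$ and
$w_+-w_-=\beta^{-1/2}\Pi\nu u$, the amplitudes of $u$ are $(T_+f,0)$. Moreover
$(1-\Pi)w_+\in\cB^*_0$, so $\liminf\|(1-\Pi)U_+T_+f\|=0$. The limit exists by
\S\ref{S5}, so $T_+f\in\cK_+$. The other sign is the same, and \eqref{norm}
follows from \eqref{green}.

To prove density, let $a\in\cK_+$ be orthogonal to the range of $T_+$. Let
$v=p_-(P)U_+a$, cut off smoothly near $r_0$. It has amplitudes $(a,0)$. We have
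$2bp_-'+b'p_-=2b^{1/2}p'$, so \eqref{calc} gives
\[
e:=(H-E)v=4ixZ\,(b^{1/2}p')(P)U_+a+O(x^2)a .
\]
Choose $\chi\in\CIc((E-5\delta,E-\delta))$ equal to $1$ on $\supp p'$. Up to
$O(x^2)a$, we can write $e=x\chi(P)K\chi(P)U_+a$ with $K(r)$ bounded. By
\eqref{kato2}, and \eqref{rad1} with $m=0$,
\begin{equation}\label{tail}
|\ip{(1-\theta_{R_0})e}{R(E-i0)f}|\le\epsilon(R_0)\,|f|_0 ,
\end{equation}
where $\epsilon(R_0)\to0$ as $R_0\to\infty$. Applied to $v$ and $R(E-i0)f$,
\eqref{green} gives $\ip vf=\ip e{R(E-i0)f}$. Therefore
\[
|\ip vf-\ip{R(E+i0)\theta_{R_0}e}{f}|\le\epsilon(R_0)\,|f|_0 .
\]
Now take $f=R^{-1}\vartheta(r/R)p_+(P)U_+a$, where $\vartheta\in\CIc((1,2))$ has
integral $1$. Then $|f|_0\le C\|a\|$, uniformly in $R$. As $R\to\infty$,
$\ip vf\to\|a\|^2$, while the second pairing tends to
$\ip{T_+\theta_{R_0}e}{a}=0$. Letting $R_0\to\infty$ shows that $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
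By \eqref{norm}, $T_\pm$ extends continuously to $\cB$. This gives (b).

By \eqref{norm} and density, $T_+f\mapsto-T_-f$ defines a unitary map
$\cK_+\to\cK_-$, which we call $S^{-1}$. Polarizing \eqref{norm} gives
\[
2i\,T_+^*T_+f=R(E+i0)f-R(E-i0)f .
\]
So for $a=T_+f$, the section $2i\,T_+^*a$ solves $(H-E)u=0$ and has amplitudes
$(a,S^{-1}a)$. Since $T_+^*:\cK_+\to\cB^*$ is bounded, the same holds for all
$a\in\cK_+$.

Conversely, let $u\in\cB^*$ solve $(H-E)u=0$. By ellipticity its derivatives lie
in $\cB^*$. Let $f\in\dCI(X)$ and $\tilde u=R(E+i0)f$. The left side of
\eqref{cut} is then $i\ip{\theta_Ru}{f}$. The expansion of $\tilde u$ shows that
\[
|\ip uf|\le C\|u\|_{\cB^*}\|T_+f\| .
\]
By the Riesz representation theorem $u$ is in the range of $T_+^*$. This proves
(a).

By Stone's formula and \eqref{norm}, $\pi^{-1}\|T_\pm(E)f\|^2$ is the density of
the absolutely continuous part of the spectral measure of $f$. The regular
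energies have full measure. On each interval of the partition in \S\ref{S4},
$T_\pm(E)f$ is measurable in $E$, since it is a limit of weakly continuous
functions. So the map in (c) is an isometry. It transforms $H$ into
multiplication by $E$, because $T_\pm(E)(H-E)f=0$ for $f\in\dCI(X)$. Its range
is therefore invariant under multiplication by bounded functions of $E$. If
$a(\cdot)$ is orthogonal to the range, it follows that
$\ip{T_\pm(E)f}{a(E)}=0$ for almost every $E$ and all $f$ in a countable dense
set. By Proposition~\ref{P2}, $a=0$.
\end{proof}

\section{Constant eigenvalues}\label{S7}

\begin{proof}[Proof of Theorem~\ref{T3}(c)]
We take the upper sign. Let $\Pi_\tau$ be the projection onto
$\cH_\tau=L^2(Y;\cE_\tau)$. By compactness, $\tau$ is uniformly isolated in
$\spec V(y)$. In \eqref{normal} write $J=J_0+\sum\zeta_jJ_j+xJ'$, with $J_0$
vertical and independent of $r$. On $\cH_\tau$ define
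\begin{gather*}
W=\Pi_\tau J_0\Pi_\tau,\qquad
\Delta_\tau=\textstyle\sum(\Pi_\tau L_{\eta_j}\Pi_\tau)^2,\qquad
\Lambda=(1+\Delta_\tau)^{1/2},\\
\iota=1-x(V-\tau)^{-1}(1-\Pi_\tau)J_0:\ \cH_\tau\to\cH .
\end{gather*}
Write $\equiv$ for equality modulo operators $K$ satisfying
$\|Kc\|\le Cx^2\|\Lambda\langle x\Lambda\rangle^lc\|$ for some $l$. On
$\cH_\tau$ we have $Z\equiv x^2\Delta_\tau$ and $xJ\equiv xJ_0$. Hence
$P\iota\equiv\iota(\tau+x^2\Delta_\tau+xW)$. Passing to resolvents, and then
using the Helffer--Sj\"ostrand formula,
\begin{equation}\label{inter}
\beta\iota\equiv\iota\,b(\tau+x^2\Delta_\tau+xW)
\equiv\iota\big(b(\tau+x^2\Delta_\tau)-xW/2\kappa\big).
\end{equation}

Let $c\in\cH_\tau$ be spectrally supported in $\Lambda\le\ell$, where
$\ell\le R$. For $r\ge R$ put
\[
e(r)=(r/R)^{-iW/2\kappa}\exp\Big(i\int_R^rb(\tau+t^{-2}\Delta_\tau)\,dt\Big)c .
\]
Derivatives in $y$ of the first factor grow at most like powers of $\log(r/R)$.
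So \eqref{inter} gives
\[
\|(\nu-\beta)\iota e\|\le Cx^2\ell\,(1+\log(r/R))^{l'}\|c\|
\]
for some $l'$. The integral of the right side over $[R,\infty)$ is at most
$C(\ell/R)\|c\|$. Thus $\lim U^{-1}e$ exists and
\begin{equation}\label{close}
\|\lim_{r\to\infty}U(r)^{-1}e(r)-U(R)^{-1}c\|\le C(\ell/R)\|c\| .
\end{equation}
As $r\to\infty$, $e(r)=e^{i\kappa r}r^{-iW/2\kappa}c_\infty+o(1)$, where
$c\mapsto c_\infty$ is a unitary map of $\cH_\tau$. For fixed $R$, the existence
of the limit does not require $\ell\le R$. So $\Omega_+$ exists on a dense set,
and hence everywhere. It is an isometry, and its range lies in $\ker(P_+-\tau)$
because $(P-\tau)e\to0$.

Conversely, let $a\in\ker(P_+-\tau)$. Then $(P-\tau)\Pi Ua\to0$, and
\eqref{slow} gives $(V-\tau)\Pi Ua\to0$. Using \eqref{slow} again, $U(R)a$
differs by $o(1)$ from an element $c\in\cH_\tau$ which is spectrally supported
in $\Lambda\le\ell$, with $\ell=o(R)$. By \eqref{close}, $a$ is within $o(1)$ of
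the range of $\Omega_+$. That range is closed, so it contains $a$.
\end{proof}

\section{Singular continuous spectrum}\label{S8}

\begin{proof}[Proof of Theorem~\ref{T1}(c)]
The kernel of the Hodge Laplacian of $F_y$ has constant dimension. So there is
an $E_0>0$ with $\cT\cap(0,E_0]=\emptyset$. Put
\[
\varrho=\big(1+(\Lambda x)^{-2}\big)^{-N},
\]
with $N>\dim X$ and $\Lambda$ a large constant. Then $\varrho\in x^{2N}\CI(X)$
is positive in the interior, and $|d\varrho|\le\eta\varrho$ with $\eta$ as small
as we please. The metrics $e^{2t\varrho}g$ have the form \eqref{metric}, and
they all have the same thresholds.

Identify their $L^2$ spaces by multiplying $j$-forms by $e^{(n/2-j)t\varrho}$,
where $n=\dim X$. The exterior derivative becomes
\[
d_t=e^{-t\varrho}\big(d-(\tfrac n2-j)\,t\,d\varrho\wedge\big).
\]
Let $H_t$ be the corresponding Laplacian, and let
$q_t(v)=\|\varrho^{1/2}d_tv\|^2+\|\varrho^{1/2}d_t^*v\|^2$. Up to errors bounded
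by $C\eta(q_t(v)+\ip{\varrho v}{v})$,
\[
\ip{\dot H_tv}{v}=-2q_t(v),\qquad
\operatorname{Re}\ip{\varrho H_tv}{v}=q_t(v).
\]
Hence, for small $\eta$,
\begin{equation}\label{mono}
-\ip{\dot H_tv}{v}\ge\operatorname{Re}\ip{\varrho H_tv}{v}
-\tfrac12E_0\ip{\varrho v}{v}.
\end{equation}

Let $A_t=(H_t+1)^{-l}$, with $l$ large. The metric has bounded geometry,
$\varrho$ is integrable and $\dot H_t\in\varrho\Diff^2$. So $\dot A_t$ is of
trace class, continuously in $t$. Krein's theorem provides $\Xi\in L^1(\RR)$
such that, for all $\chi\in\CIc(\RR)$,
\[
\int\chi'\,\Xi=\tr\big(\chi(A_1)-\chi(A_0)\big)
=\int_0^1\tr\big(\chi'(A_t)\dot A_t\big)\,dt .
\]
Thus the measure $I\mapsto\int_0^1\tr(1_I(A_t)\dot A_t)\,dt$ is absolutely
continuous; this is the observation of Birman and Solomyak \cite{BS}.

Let $I$ be a bounded part of $\cT\cap(E_0,\infty)$, and set
$\Psi_t=1_I(H_t)(H_t+1)^{-(l+1)/2}$. Since $I$ has measure zero,
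\[
0=\int_0^1\tr\big(1_I(H_t)\dot A_t\big)\,dt
=-l\int_0^1\tr(\Psi_t\dot H_t\Psi_t)\,dt .
\]
By \eqref{mono} and the cyclicity of the trace,
\[
-\tr(\Psi_t\dot H_t\Psi_t)\ge
\tr\big(\varrho^{1/2}\Psi_t(H_t-\tfrac12E_0)\Psi_t\varrho^{1/2}\big)
\ge\tfrac12E_0\tr(\varrho^{1/2}\Psi_t^2\varrho^{1/2}).
\]
As $\varrho>0$, it follows that $1_I(H_t)=0$ for almost every $t$. So for almost
every $t$ the spectral projection of $H_t$ for $\cT\setminus\{0\}$ vanishes. By
Theorem~\ref{T1}(b), $H_t$ then has no singular continuous spectrum.
\end{proof}

\end{document}
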